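\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{claimproof}{Proof of claim}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\val}{\mathrm{val}}

\title{On matrices of sign-rank four, their half-graphs,\\ and constant-cost communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
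\maketitle

\begin{abstract}
A family of Boolean matrices with bounded randomized communication complexity cannot contain arbitrarily large half-graphs. Harms and Zamaraev [SODA 2024] proved the converse for matrices of sign-rank $3$ and for unit disk graphs. We determine the exact sign-rank up to which this converse holds. It is true for all matrices of sign-rank $4$, where a bounded number of Equality queries suffices. It is false for sign-rank $5$, even for matrices with no $2\times 2$ all-ones submatrix.

The positive result rests on a theorem that involves no geometry: a class of bipartite graphs that excludes a half-graph has linear neighborhood complexity if and only if it excludes flipped subdivisions of dense graphs. We prove this by a bootstrapping argument driven by the near-twin lemma of Gajarsk\'y and McCarty [ICALP 2024].
\end{abstract}

\section{Introduction}
\label{sec:intro}

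This paper concerns a basic question about randomized communication: which problems can be solved with a number of bits that does not depend on the size of the input? A problem is a Boolean matrix, which we view as a bipartite graph $G$ whose sides are the \emph{rows} and the \emph{columns}. Alice receives a row, Bob receives a column, and they use shared randomness to decide whether the two are adjacent, with error probability at most $1/3$. The least number of bits they need is the \emph{cost} of $G$. A class of graphs has \emph{constant cost} if the costs of its members are bounded. The standard example is the Equality problem. The systematic study of such classes was started in~\cite{HHH,HWZ}, and no characterization of them is known.

The simplest obstruction is the Greater-Than problem. Its graphs are the \emph{half-graphs}: the half-graph of order $t$ has rows $u_1,\dots,u_t$ and columns $w_1,\dots,w_t$, with $u_i$ adjacent to $w_j$ exactly when $i\le j$. Half-graphs have unbounded cost (see~\cite{Viola}). Hence every class of constant cost is \emph{edge-stable}, meaning that it excludes some half-graph as an induced subgraph. Harms, Wild and Zamaraev~\cite{HWZ} showed that there is no other obstruction in several settings, among them interval graphs, permutation graphs and classes of bounded twin-width.\footnote{A graph that is not bipartite is identified with its adjacency matrix.} It is natural to ask how far this extends to graphs defined by geometry in low dimension. The usual measure of dimension is the following.

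\begin{definition}
The \emph{sign-rank} of a bipartite graph is the least $d$ for which there are vectors $p_a\in\R^d$ for the rows and $q_b\in\R^d$ for the columns, such that $\langle p_a,q_b\rangle>0$ if $a$ and $b$ are adjacent and $\langle p_a,q_b\rangle<0$ otherwise.
\end{definition}

\noindent Sign-rank governs communication with unbounded error~\cite{PS}. The following facts describe its relation to constant cost.
\begin{itemize}
\item Incidence graphs of points and half-spaces in $\R^3$ have sign-rank at most $4$. So do incidence graphs of points and disks in the plane, and unit disk graphs.
\item The $K_{s,s}$-free graphs of sign-rank $4$ have linearly many edges~\cite{CH}. They therefore have bounded degeneracy, and constant cost.
\item Incidence graphs of points and lines in the plane are $K_{2,2}$-free, hence edge-stable, and have sign-rank at most $6$. Their cost is unbounded~\cite{GHRS}.
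\item Some classes of bounded sign-rank have constant cost but cannot be solved with a bounded number of Equality queries~\cite{GHIS}.
\end{itemize}

The strongest positive result so far is due to Harms and Zamaraev.

\begin{theorem}[\cite{HZ}]
\label{thm:HZ}
A class of bipartite graphs of sign-rank at most $3$ has constant cost if and only if it is edge-stable. The same holds for classes of unit disk graphs.
\end{theorem}

This leaves the following problem. The answer is positive for $d\le3$ and negative for $d\ge 6$. To our knowledge, both remaining cases have been open.

\begin{problem}
\label{prob:main}
For which $d$ does every edge-stable class of sign-rank at most $d$ have constant cost?
\end{problem}

\paragraph*{Our contribution}

We solve Problem~\ref{prob:main}: the answer is positive exactly for $d\le 4$.

\begin{theorem}
\label{thm:four}
For a class $\C$ of bipartite graphs of sign-rank at most $4$, the following are equivalent:
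\begin{itemize}
\item The class $\C$ has constant cost.
\item Adjacency in $\C$ can be decided deterministically with a bounded number of Equality queries.
\item The class $\C$ is edge-stable.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{thm:five}
There is a class of $K_{2,2}$-free bipartite graphs of sign-rank at most $5$ that does not have constant cost.
\end{theorem}

Geometry plays only a small part in the proof of Theorem~\ref{thm:four}. Most of the work goes into a general statement about edge-stable classes. A class has \emph{linear neighborhood complexity} if, in its graphs, the neighborhoods of vertices meet each nonempty subset $X$ of a side in $O(|X|)$ different ways. The \emph{subdivision} of a graph $F$ is the incidence graph between $V(F)$ and $E(F)$. A \emph{flipped subdivision} of $F$ arises from it by complementing, within $E(F)$, the neighborhoods of some vertices of $V(F)$.

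\begin{theorem}
\label{thm:nc}
For an edge-stable class $\C$ of bipartite graphs, the following are equivalent:
\begin{itemize}
\item The class $\C$ has linear neighborhood complexity.
\item There is $c$ such that no graph in $\C$ contains an induced flipped subdivision of a graph $F$ with $|E(F)|>c|V(F)|$, with $V(F)$ on either side.
\end{itemize}
\end{theorem}

\noindent Edge-stability is necessary here. The lines and cells of planar line arrangements satisfy the second condition, and their neighborhood complexity is quadratic.

The protocols come from the next theorem. A \emph{parity labelling of size $s$} gives each vertex a set of at most $s$ labels, so that a row and a column are adjacent exactly when they share an odd number of labels.

\begin{theorem}
\label{thm:labels}
Every edge-stable class of bipartite graphs with linear neighborhood complexity has parity labellings of bounded size.
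\end{theorem}

A hereditary class of graphs is \emph{small} if it has at most $n!\,2^{O(n)}$ labelled members on $n$ vertices. Sylvester, Zamaraev and Zhukovskii~\cite{SZZ} proved that all such classes have linear neighborhood complexity. With Theorem~\ref{thm:labels}, this extends the result of~\cite{HWZ} on twin-width.

\begin{corollary}
\label{cor:small}
A hereditary small class has constant cost if and only if it is edge-stable.
\end{corollary}

\paragraph*{Related work}

Our starting point is a lemma of Gajarsk\'y and McCarty~\cite[Section~4]{GM}, proved there in order to reverse first-order interpretations. Call two vertices \emph{$k$-near-twins} if their neighborhoods differ in at most $k$ vertices. The lemma says that in a graph without large half-graphs, the differences cannot add up along a chain of $k$-near-twins, however long the chain is.

Dreier, Gajarsk\'y and Pilipczuk~\cite{DGP} used this lemma to sparsify monadically stable classes all of whose transductions have linear neighborhood complexity. In particular, edge-stable classes of bounded merge-width admit Equality protocols; see~\cite{ABHSZ}. The elimination order in Section~\ref{sec:leaders}, and the idea of iterating it to get a tree of bounded depth, are taken from~\cite{DGP}. We change the argument in two ways. We apply the near-twin lemma inside the graph itself, not in a quotient of it, so that edge-stability is enough. We also make the bounds polynomial in the neighborhood complexity. Theorem~\ref{thm:labels} should be seen as a refinement of their work. The main new argument is the proof of Theorem~\ref{thm:nc}.

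For $K_{s,s}$-free graphs, dense induced subdivisions were extracted by K\"uhn and Osthus~\cite{KO} and by Dvo\v{r}\'ak~\cite{Dvorak}. From~\cite{KO} we borrow the idea that a very unbalanced bipartite graph stays dense after aggressive sampling. For monadically stable classes~\cite{DEMMPT}, and more generally for monadically dependent classes~\cite{DMMPT}, the neighborhood complexity is known to be $n^{1+o(1)}$. A bound of this form is too weak for constant cost, where no factor that grows with $n$ can be afforded. Finally, $K_{2,2}$-free incidence graphs of points and boxes with superlinearly many edges were constructed in~\cite{BCSTT}. The graphs in Theorem~\ref{thm:five} are a random variant of these.

\paragraph*{Outline of our approach}

Suppose that an edge-stable graph has neighborhood complexity $\nu$. Then it has near-twins, and so do its induced subgraphs. We delete near-twins one at a time and apply the lemma of~\cite{GM} to the resulting chains. This partitions the columns so that each part lies in the neighborhood of one row, its \emph{leader}, and each row has neighbors in only $O(\nu^2)$ parts. Iterating gives a tree of bounded depth, and with it Theorem~\ref{thm:labels}.

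For sign-rank $4$ we have no bound on $\nu$ to begin with, so this looks circular. The way out is that the decomposition depends only polynomially on $\nu$, and this is enough to improve $\nu$ when it is large. We take a graph on which $\nu$ is attained. After a flip, we may assume by induction that the columns adjacent to any single row have linear neighborhood complexity with a constant independent of $\nu$. The tree shows that many columns are near-twins of a very small set of representatives. A count then yields many rows, each of which distinguishes a column from its representative in many different parts. These rows outnumber the parts by a large power of $\nu$. We can therefore discard almost all of them, and what is left forms a flipped subdivision of a dense graph together with the leaders. Euler's formula rules this out in sign-rank $4$.

\paragraph*{Organisation of the paper}
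Section~\ref{sec:prelims} fixes the terminology. Section~\ref{sec:decomp} builds the decomposition and proves Theorem~\ref{thm:labels}. Section~\ref{sec:nc}, the technical core, proves Theorem~\ref{thm:nc}. Theorems~\ref{thm:four} and~\ref{thm:five} are proved in Section~\ref{sec:signrank}.

\section{Preliminaries}
\label{sec:prelims}

\noindent\textbf{Graph theory.}
Logarithms are binary, and $[n]=\{1,\dots,n\}$. A bipartite graph $G=(A,B,E)$ is finite, with a nonempty set $A$ of rows and a nonempty set $B$ of columns. We write $G[X,Y]$ for the subgraph induced by $X\subseteq A$ and $Y\subseteq B$. A row \emph{touches} a set of columns if it has a neighbor in that set. Vertices with equal neighborhoods are \emph{twins}. The graph $G$ is \emph{$t$-stable} if it has no induced half-graph of order $t$. This notion is symmetric in the two sides, as one sees by reversing both enumerations.

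Let $X$ be a subset of one side. The \emph{trace} on $X$ of a vertex $v$ of the other side is $N(v)\cap X$. We let $\nc(G)$ be the least integer $\nu\ge1$ such that every nonempty subset $X$ of either side has at most $\nu|X|$ traces. Thus a class has linear neighborhood complexity when $\nc$ is bounded on it.

\begin{definition}
Let $c\ge1$ be an integer. A bipartite graph is \emph{$c$-thin} if for every subset $X$ of either side and every $Z\subseteq X$, at most $c|X|$ traces $T$ on $X$ satisfy $|T\sd Z|=2$.
\end{definition}

The pairs $T\sd Z$ are the edges of a graph on $X$, and one vertex for each such $T$ completes an induced flipped subdivision of this graph. So the second condition of Theorem~\ref{thm:nc} says that all graphs in $\C$ are $c$-thin. Stability, thinness and upper bounds on $\nc$ pass to induced subgraphs.

\vspace{1em}
\noindent\textbf{Flips.}
For $Z\subseteq A$, the graph $G\oplus Z$ is obtained by replacing the neighborhood of every column $b$ by $N(b)\sd Z$.

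\begin{lemma}
\label{lem:flip}
We have $\nc(G\oplus Z)\le 2\,\nc(G)$. If $G$ is $c$-thin, then $G\oplus Z$ is $2c$-thin. If $G$ is $t$-stable, then $G\oplus Z$ is $2t$-stable.
\end{lemma}
\begin{proof}
The traces on a set $X$ of rows are translated by $Z\cap X$. Each trace on a set of columns is a trace in $G$ or the complement of one. This gives the first two statements. A half-graph of order $2t$ in $G\oplus Z$ has $t$ rows outside $Z$ or $t+1$ rows in $Z$. So $G$ contains a half-graph of order $t$, or the bipartite complement of one of order $t+1$. The latter also contains a half-graph of order $t$.
\end{proof}

\noindent\textbf{Rank.}
The \emph{rank} $\rk(P)$ of a set $P$ of columns is its Littlestone dimension~\cite{Littlestone}. That is, $\rk(\emptyset)=-1$, nonempty sets have rank at least $0$, and for $r\ge0$ we have $\rk(P)\ge r+1$ if and only if for some row $a$ both $P\cap N(a)$ and $P\setminus N(a)$ have rank at least $r$. Rank does not increase in subsets or in induced subgraphs.

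\begin{theorem}[Hodges~\cite{Hodges}]
\label{thm:hodges}
In a $t$-stable graph, every set of columns has rank less than $2^{t+1}$.
\end{theorem}

For nonempty $P\subseteq B$, define its \emph{default neighborhood} by
\[
Z(P):=\{a\in A : \rk(P\setminus N(a))<\rk(P)\}.
\]
This is the prediction of Littlestone's standard optimal algorithm. For each row $a$, one of $P\cap N(a)$ and $P\setminus N(a)$ has smaller rank than $P$. This gives the first of the following two properties, and the second is immediate.
\begin{itemize}
\item[(Z1)] For every row $a$, the set $\{b\in P: a\in N(b)\sd Z(P)\}$ has smaller rank than $P$.
\item[(Z2)] A row adjacent to all of $P$ is in $Z(P)$, and a row not touching $P$ is not in $Z(P)$.
\end{itemize}
All of this applies equally to sets of rows.

\vspace{1em}
\noindent\textbf{Communication.}
In an \emph{Equality query}, each player names an object and both learn whether the two objects are equal. By hashing, $q$ queries can be simulated with $O(q\log(q+1))$ bits and total error at most $1/3$. A parity labelling of size $s$ gives a protocol with $s^2$ queries, since the players can compare all pairs of labels.

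For the lower bound we use the discrepancy method. Let $\mu$ be a probability distribution on $A\times B$. Suppose that in every rectangle $X\times Y$, the measures of the edges and of the non-edges differ by at most $\delta$. Then the cost of $G$ is at least $\log(1/(3\delta))$.

\section{Decomposing edge-stable graphs}
\label{sec:decomp}

This section turns a bound on $\nc(G)$ into a decomposition of $G$. We begin with two facts about near-twins (Section~\ref{sec:twins}). We combine them to partition the columns (Section~\ref{sec:leaders}), and then iterate the partition (Section~\ref{sec:tree}).

\subsection{Near-twins}
\label{sec:twins}

The first lemma is the near-twin lemma of~\cite{GM}. We need its bound to be linear in $k$, so we include the proof, which follows theirs.

\begin{lemma}
\label{lem:GM}
Let $G$ be $t$-stable, and let $v_0,\dots,v_n$ be rows such that any two consecutive ones are $k$-near-twins. Then $|N(v_n)\setminus N(v_0)|\le t!\,k$.
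\end{lemma}
\begin{proof}
Put $\gamma_1:=0$ and $\gamma_{j+1}:=j(\gamma_j+k)$. By induction, $\gamma_j+k\le j!\,k$. Suppose that $S_t:=N(v_n)\setminus N(v_0)$ has more than $\gamma_t$ elements, and put $r_t:=v_n$. For $j=t-1,\dots,1$, let $r_j$ be the first row of the sequence with more than $\gamma_j$ neighbors in $S_{j+1}$, and put $S_j:=S_{j+1}\cap N(r_j)$. The row $r_{j+1}$ is adjacent to all of $S_{j+1}$, and $|S_{j+1}|>\gamma_{j+1}\ge\gamma_j$. So $r_j$ exists and comes no later than $r_{j+1}$.

As $v_0$ does not touch $S_t$, the row $r_j$ has a predecessor in the sequence, and this predecessor is a $k$-near-twin of $r_j$. Hence each of $r_1,\dots,r_j$ has at most $\gamma_j+k$ neighbors in $S_{j+1}$. Since $|S_{j+1}|>j(\gamma_j+k)$, some $w_{j+1}\in S_{j+1}$ is adjacent to none of them. Choose $w_1\in S_1$ arbitrarily. For $j\le i$ we have $w_j\in S_j\subseteq S_i\subseteq N(r_i)$. Thus $w_j$ is adjacent to $r_i$ exactly when $j\le i$, contradicting $t$-stability.
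\end{proof}

The second lemma supplies near-twins. It is a version of Haussler's packing lemma~\cite{Haussler}, which has a short proof in the stable case.

\begin{lemma}
\label{lem:pair}
Let $G$ be a $t$-stable graph with $\nc(G)\le\nu$, at least two rows, and no twin columns. Then two of its rows are $2^{t+4}\nu^2$-near-twins.
\end{lemma}
\begin{proof}
Let $m:=|A|$ and $n:=|B|\le\nu m$. Put $L:=2^{t+1}$ and $s:=\lceil m/(2\nu)\rceil$. Choose columns $x_1,\dots,x_s$ uniformly and independently. For a row $a$, let $X_i(a)$ be the set of rows with the same trace as $a$ on $\{x_1,\dots,x_{i-1}\}$, and let $M_i(a):=N(a)\sd Z(X_i(a))$.

If $x_i\in M_i(a)$, then $\rk(X_{i+1}(a))<\rk(X_i(a))$ by (Z1). By Theorem~\ref{thm:hodges}, this happens for at most $L$ indices $i$. As $x_i$ is independent of $M_i(a)$, we get $\sum_{i\in[s]}\mathbb{E}|M_i(a)|\le Ln$ for every $a$. So we can fix $i\in[s]$ and $x_1,\dots,x_{i-1}$ such that the average of $|M_i(a)|$ over all rows is at most $Ln/s$. Then more than $m/2$ rows satisfy $|M_i(a)|\le 2Ln/s$.

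The sets $X_i(a)$ take at most $\max\{1,\nu(s-1)\}\le m/2$ values, so two of these rows have the same set. Their neighborhoods differ in at most $4Ln/s\le 8L\nu^2$ columns.
\end{proof}

\subsection{Parts and leaders}
\label{sec:leaders}

\begin{definition}
Fix an ordering $a_1,\dots,a_m$ of the rows. Let $P_i$ be the set of columns whose last neighbor is $a_i$. The nonempty sets $P_i$ are the \emph{parts} of the ordering, and $\ell(P_i):=a_i$ is the \emph{leader} of the part $P_i$.
\end{definition}

The parts partition the non-isolated columns. A leader is adjacent to all of its own part, and it touches no part with an earlier leader.

\begin{lemma}
\label{lem:leaders}
Let $G$ be $t$-stable with $\nc(G)\le\nu$. Then the rows can be ordered so that every row touches at most $t!\,2^{t+4}\nu^2+1$ parts.
\end{lemma}
\begin{proof}
Put $k:=2^{t+4}\nu^2$. Suppose that $a_1,\dots,a_{i-1}$ have been chosen and that the set $A_i$ of remaining rows has at least two elements. Apply Lemma~\ref{lem:pair} to $A_i$ and one column for each trace on $A_i$. We get two rows such that the columns adjacent to exactly one of them have at most $k$ traces on $A_i$. Let $a_i$ be one of these rows, and call the other its \emph{partner}. The row that is left at the end is $a_m$.

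Fix a row $a$, and let $S$ consist of one neighbor of $a$ from each part that $a$ touches. We check that each $a_i$ with $i<m$ and its partner are $k$-near-twins in $G[A,S]$. A column adjacent to exactly one of the two has its last neighbor in $A_i$. Distinct columns of $S$ have distinct last neighbors. So the columns of $S$ adjacent to exactly one of the two have distinct traces on $A_i$, and there are at most $k$ of them.

A partner always comes later in the ordering, so following partners leads from $a$ to $a_m$. By Lemma~\ref{lem:GM} in $G[A,S]$, at most $t!\,k$ columns of $S$ are not adjacent to $a_m$. All neighbors of $a_m$ lie in $P_m$, so at most one column of $S$ is adjacent to $a_m$.
\end{proof}

\subsection{A tree of bounded depth}
\label{sec:tree}

\begin{lemma}
\label{lem:tree}
For every $t$ there is an integer $e$ with the following property. Let $G$ be $t$-stable, and let $\nu\ge\max\{2,\nc(G)\}$. Then there are a rooted tree, a set $X_u\subseteq A$ for each node $u$, and a path $U(b)$ starting at the root for each column $b$, such that
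\begin{enumerate}
\item each path $U(b)$ has at most $2^{t+1}$ nodes,
\item $N(b)$ is the symmetric difference of the sets $X_u$ with $u\in U(b)$, and
\item each row belongs to $X_u$ for at most $\nu^e$ nodes $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each node $u$ carries a nonempty set $B_u$ of columns, and the root carries $B$. Put $Z_u:=Z(B_u)$ and $G_u:=G[A,B_u]\oplus Z_u$. By Lemmas~\ref{lem:flip} and~\ref{lem:leaders}, the rows of $G_u$ can be ordered so that each touches at most $\Delta:=(2t)!\,2^{2t+6}\nu^2+1$ parts in $G_u$. Give $u$ one child for each of these parts, carrying that part.

A part lies in the $G_u$-neighborhood of its leader, so by (Z1) its rank in $G$ is smaller than that of $B_u$. By Theorem~\ref{thm:hodges}, the tree has depth less than $2^{t+1}$.

Let $X_u:=Z_u$ for the root, and $X_u:=Z_u\sd Z_v$ for a node $u$ with parent $v$. Let $U(b)$ be the path formed by the nodes $u$ with $b\in B_u$. If $u$ is its last node, then $b$ is isolated in $G_u$, which means $N(b)=Z_u$. The first two properties follow.

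Fix a row $a$. Call the root \emph{active}, and call a node $u$ with parent $v$ active if $a$ touches $B_u$ in $G_v$. If $u$ is not active, then every column of $B_u$ agrees with $Z_v$ on $a$, and by (Z2) so does $Z_u$. In that case $a\notin X_u$. Moreover, $a$ is then isolated in $G_u$, so no child of $u$ is active. The active nodes thus form a rooted subtree in which each node has at most $\Delta$ children. There are at most $(\Delta+1)^{2^{t+1}}$ of them. As $\nu\ge2$, this is at most $\nu^e$ for some $e$ depending only on $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels} and Corollary~\ref{cor:small}]
Label a column $b$ with the nodes of $U(b)$, and a row $a$ with the nodes $u$ such that $a\in X_u$. This is a parity labelling of bounded size. The corollary follows from~\cite{SZZ} and the facts about Equality queries and half-graphs recalled above.
\end{proof}

\noindent\textbf{Algorithmic considerations.}
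For fixed $t$, ranks can be computed in polynomial time from the recursive definition. The pairs in Lemma~\ref{lem:leaders} can be found by trying all possibilities. So the labelling is computable in polynomial time from the graph alone. In particular, the protocols of Theorem~\ref{thm:four} can be found without a geometric representation.

\section{Neighborhood complexity of thin graphs}
\label{sec:nc}

We now prove Theorem~\ref{thm:nc}. The proof is by induction on rank, and the next definition describes what the induction hypothesis provides.

\begin{definition}
A bipartite graph is \emph{locally $\lambda$-linear} if for every row $a$ and every nonempty set $X$ of rows, the columns in $N(a)$ have at most $\lambda|X|$ traces on $X$.
\end{definition}

\begin{lemma}
\label{lem:main}
For all positive integers $c,t,\lambda$ there is $\nu_0$ such that the following holds for every integer $\nu\ge\nu_0$. Let $H=(A,B,E)$ be $t$-stable, $c$-thin and locally $\lambda$-linear, with $\nc(H)\le\nu$ and no twin columns. Then $|B|\le\nu|A|/4$.
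\end{lemma}

Section~\ref{sec:aux} collects three tools, and Section~\ref{sec:core} proves Lemma~\ref{lem:main}. Theorem~\ref{thm:nc} is deduced in Section~\ref{sec:induction}.

\subsection{Three auxiliary lemmas}
\label{sec:aux}

The first tool bounds the number of columns of low degree. It is important that the bound grows only logarithmically with the degree.

\begin{lemma}
\label{lem:low}
Let $H$ be $c$-thin and locally $\lambda$-linear, with $m$ rows and no twin columns. For every $d\ge1$, at most $1+17c\lambda m(1+\log d)$ columns have degree at most $d$.
\end{lemma}
\begin{proof}
At most one column is isolated. It suffices to show that for each integer $j\ge1$, the set $B_j$ of columns with degree in $[j,2j)$ has size at most $17c\lambda m$. Let $\Gamma$ be the graph on the rows in which two rows are adjacent if they have a common neighbor in $B_j$.

We bound its size by sampling, as in~\cite{CS}. Put each row into a set $X$ independently with probability $p:=1/(2j)$. Each edge of $\Gamma$ is a trace on $X$ with probability at least $p^2(1-p)^{2j}\ge p^2/4$. By thinness with $Z=\emptyset$, we get $|E(\Gamma)|\,p^2/4\le cpm$. Thus $|E(\Gamma)|\le 8cjm$.

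For a row $a$, the columns of $N(a)\cap B_j$ have distinct neighborhoods, all contained in the closed neighborhood of $a$ in $\Gamma$. So there are at most $\lambda(1+\deg_\Gamma(a))$ of them. Summing over $a$ gives $j|B_j|\le\lambda(m+16cjm)\le17c\lambda jm$.
\end{proof}

The second tool says that a constant fraction of the columns lie close to very few centres. Here the number of centres is far below what a packing argument would give. The gain comes from the bounded depth of the tree.

\begin{lemma}
\label{lem:centres}
For all positive integers $t,q$ there is an integer $e$ with the following property. Let $H=(A,B,E)$ be $t$-stable, and let $\nu\ge\max\{2,\nc(H)\}$ be an integer. Then there are an integer $k$ with $\nu^q\le k\le\nu^e$ and a family $\F$ of at most $|A|/k^q$ subsets of $A$, such that at least $|B|/(2^{t+1}+1)$ columns $b$ satisfy $|N(b)\sd F|\le k$ for some $F\in\F\cup\{\emptyset\}$.
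\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:tree}. Let $L:=2^{t+1}$, and let $\Delta$ be the bound in its third property. Define $\kappa_0:=\nu^q$ and $\kappa_{i+1}:=\Delta(L\kappa_i)^q$. For each column $b$, one of the $L+1$ intervals $(\kappa_i,\kappa_{i+1}]$ with $0\le i\le L$ contains none of the numbers $|X_u|$ with $u\in U(b)$. Fix an index $i$ that works for at least $|B|/(L+1)$ columns, and put $k:=L\kappa_i$. Then $\nu^q\le k\le\nu^e$ for some $e$ depending only on $t$ and $q$.

Call a node $u$ \emph{big} if $|X_u|>\kappa_{i+1}$. There are at most $\Delta|A|/\kappa_{i+1}=|A|/k^q$ big nodes. For a big node $u$, let $F_u$ be the symmetric difference of the sets $X_v$ over the big nodes $v$ on the path from the root to $u$. Let $\F$ consist of the sets $F_u$.

Let $b$ be a column for which $i$ works. Take $F:=F_u$ for the last big node $u$ of $U(b)$, or $F:=\emptyset$ if there is none. Then $N(b)\sd F$ is a symmetric difference of at most $L$ sets of size at most $\kappa_i$.
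\end{proof}

For the third tool, call two parts of an ordering \emph{independent} if the leader of neither one touches the other.

\begin{lemma}
\label{lem:independent}
For all $c,t,n$ there is $n'$ such that, for any ordering of the rows of a $t$-stable $c$-thin graph, any $n'$ parts include $n$ pairwise independent ones.
\end{lemma}
\begin{proof}
List the parts as $Q_1,Q_2,\dots$ in the order of their leaders $\ell_1,\ell_2,\dots$. Recall that $\ell_j$ does not touch $Q_i$ when $i<j$. By Ramsey's theorem, it suffices to bound the size of a subfamily in which no two parts are independent. In such a subfamily, choose for all $i<j$ a column $b_{ij}\in Q_j$ adjacent to $\ell_i$. This column is adjacent to $\ell_j$ and to no later leader.

Colour each triple $i<j<h$ by two bits. The first records whether $b_{ih}$ is adjacent to $\ell_j$, and the second whether $b_{jh}$ is adjacent to $\ell_i$. If the subfamily is large enough, Ramsey's theorem gives $s:=\max\{t+1,2c+2\}$ indices all of whose triples have the same colour. Rename them $1,\dots,s$.

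If the first bit is $1$, then for $2\le j,h\le s$ the row $\ell_j$ is adjacent to $b_{1h}$ exactly when $j\le h$. If the bits are $0$ and $1$, then for $1\le i,j<s$ the row $\ell_i$ is adjacent to $b_{js}$ exactly when $i\le j$. Both cases contradict $t$-stability. If both bits are $0$, then $b_{ij}$ has trace $\{\ell_i,\ell_j\}$ on $\{\ell_1,\dots,\ell_s\}$. Since $\binom s2>cs$, this contradicts thinness.
\end{proof}

\subsection{The bootstrapping step}
\label{sec:core}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Put $D:=2c+1$ and $q:=2D+7$. Let $D'$ be the number $n'$ given by Lemma~\ref{lem:independent} for $n=3D$. Constants hidden in asymptotic notation depend only on $c,t,\lambda$, and we take $\nu_0$ large in terms of these three numbers. Put $m:=|A|$, and suppose that $|B|>\nu m/4$.

Let $k$ and $\F$ be given by Lemma~\ref{lem:centres}, so that $\nu^q\le k\le\nu^{O(1)}$. In particular, $k\ge\nu\ge30D$. Order the rows as in Lemma~\ref{lem:leaders}. As $q\ge3$ and $\nu$ is large,
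\begin{equation}
\label{eq:touch}
\text{every row touches at most $k$ parts.}
\end{equation}

\noindent\textbf{Choosing representatives.}
Let $B_1$ be the set of columns $b$ of degree more than $2k$ such that $|N(b)\sd F|\le k$ for some $F\in\F\cup\{\emptyset\}$. Fix one such $F$ for each $b\in B_1$ and call it the \emph{centre} of $b$. By Lemma~\ref{lem:low}, only $O(m\log\nu)$ columns have degree at most $2k$. Hence Lemma~\ref{lem:centres} gives $|B_1|=\Omega(\nu m)$.

\begin{claim}
\label{cl:rep}
There are a set $B_0\subseteq B_1$ with $|B_0|\le m/k^{2D+4}$ and a map $\rep\colon B_1\to B_0$ such that, for each $b\in B_1$, the columns $b$ and $\rep(b)$ lie in the same part and are $2k$-near-twins.
\end{claim}
\begin{claimproof}
Let $F$ be the centre of some column of $B_1$. Then $|F|>k$, so $F\in\F$. Fix $k+1$ rows in $F$. Every column with centre $F$ is adjacent to one of them, so by~\eqref{eq:touch} these columns lie in at most $k(k+1)\le k^3$ parts. Group the columns of $B_1$ by their centre and their part. There are at most $k^3m/k^q=m/k^{2D+4}$ groups. Let $B_0$ contain one column of each group, and let $\rep(b)$ be the one from the group of $b$.\hfill$\triangleleft$
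\end{claimproof}

For $b\in B_1$, put $\dev(b):=N(b)\sd N(\rep(b))$, a set of at most $2k$ rows. A row \emph{deviates} in a part $P$ if it belongs to $\dev(b)$ for some $b\in P\cap B_1$. Such a row is adjacent to $b$ or to $\rep(b)$, so it touches $P$.

\begin{claim}
\label{cl:deviate}
At least $m/k$ rows deviate in at least $D'$ parts.
\end{claim}
\begin{claimproof}
Let $P$ be a part that meets $B_1$, and let $w_P$ be the number of rows that deviate in $P$. For every other row, the trace on $P\cap B_1$ is determined by the trace on $P\cap B_0$. So the other rows have at most $\nu|P\cap B_0|$ traces on $P\cap B_1$. Let $X$ consist of the deviating rows and one row for each of these traces.

Every row has the same trace on $P\cap B_1$ as some row of $X$. Since $H$ has no twin columns, the columns of $P\cap B_1$ have distinct traces on $X$. All of them are adjacent to $\ell(P)$, so local linearity gives
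\[
|P\cap B_1|\le\lambda\bigl(w_P+\nu|P\cap B_0|\bigr).
\]
Sum over $P$ and use $\nu|B_0|\le m$. For large $\nu$ we get
\[
\sum_P w_P\ \ge\ |B_1|/\lambda-m\ \ge\ (D'+1)m.
\]
The rows that deviate in fewer than $D'$ parts contribute at most $D'm$ to this sum. Each of the others contributes at most $k$, by~\eqref{eq:touch}.\hfill$\triangleleft$
\end{claimproof}

\noindent\textbf{Cleaning the rows.}
Let $M_0$ be the set of leaders of the parts that meet $B_0$. Then $|M_0|\le|B_0|\le m/(2k)$. By Claim~\ref{cl:deviate}, there is a set $A_1$ of at least $m/(2k)$ rows outside $M_0$, each of which deviates in at least $D'$ parts.

For every $a\in A_1$, use Lemma~\ref{lem:independent} to select $3D$ pairwise independent parts in which $a$ deviates. For each selected part $P$, fix a \emph{witness} $b(a,P)\in P\cap B_1$ with $a\in\dev(b(a,P))$. We say that the pair $(a,P)$ has
\begin{itemize}
\item type $\ast$ if $a$ does not touch $P\cap B_0$,
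\item type $0$ if $a$ touches $P\cap B_0$ but is not adjacent to $\rep(b(a,P))$, and
\item type $1$ if $a$ is adjacent to $\rep(b(a,P))$.
\end{itemize}
For each $a$, keep a set $\PP(a)$ of $D$ selected parts of the same type. This type is the same for at least a third of $A_1$. Let $A_2$ be the set of these rows.

Draw an arc from $a\in A_2$ to every other row of $A_2$ that lies in $\dev(b(a,P))$ for some $P\in\PP(a)$. The out-degrees are at most $2kD$, so the underlying graph has a proper colouring with $4kD+1$ colours. Let $A_3$ be a largest colour class. Then $|A_3|\ge m/(6k(4kD+1))\ge m/k^3$, and
\begin{equation}
\label{eq:private}
\dev(b(a,P))\cap A_3=\{a\}\qquad\text{for all $a\in A_3$ and $P\in\PP(a)$.}
\end{equation}

\noindent\textbf{Finding the subdivision.}
For $R\subseteq A_3$, let $M(R)\subseteq M_0$ be the set of leaders of the parts in $\bigcup_{a\in R}\PP(a)$. It is disjoint from $R$.

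\begin{claim}
\label{cl:final}
There are a nonempty set $R\subseteq A_3$ with $|M(R)|\le|R|$ and a set $Z\in\{\emptyset,R\}$ with the following property. For all $a\in R$ and $P\in\PP(a)$, the trace of $b(a,P)$ on $R\cup M(R)$ is $Z\sd\{a,\ell(P)\}$.
\end{claim}
\begin{claimproof}
Suppose first that the common type is $\ast$. Declare each part \emph{live} independently with probability $k^{-2}$. Let $R$ consist of the rows $a\in A_3$ such that
\begin{enumerate}
\item[(i)] all parts in $\PP(a)$ are live,
\item[(ii)] $a$ does not touch $Q\cap B_0$ for any live part $Q$, and
\item[(iii)] for each $P\in\PP(a)$, the leader $\ell(P)$ touches no live part other than $P$.
\end{enumerate}
By~\eqref{eq:touch}, conditions (ii) and (iii) ask that no part in a certain set of at most $(D+1)k$ parts is live. This set is disjoint from $\PP(a)$, because the type is $\ast$ and the parts in $\PP(a)$ are pairwise independent. So $a\in R$ with probability at least $k^{-2D}(1-(D+1)/k)\ge k^{-2D}/2$. Fix an outcome with
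\[
|R|\ \ge\ \frac{m}{2k^{2D+3}}\ \ge\ |B_0|\ \ge\ |M(R)|.
\]
Let $a\in R$ and $P\in\PP(a)$, and write $b:=b(a,P)$. The part $P$ is live, so by (ii) the column $\rep(b)$ has no neighbor in $R$. By~\eqref{eq:private}, the trace of $b$ on $R$ is $\{a\}$. By (iii), its trace on $M(R)$ is $\{\ell(P)\}$. We take $Z:=\emptyset$.

Now suppose that the common type is $\tau\in\{0,1\}$. The rows have at most $\nu|B_0|\le k|B_0|$ traces on $B_0$. For $a\in A_3$, every part in $\PP(a)$ meets the trace of $a$ on $B_0$, and by~\eqref{eq:touch} this trace meets at most $k$ parts. So, once the trace is given, there are at most $k^D$ possibilities for $\PP(a)$. Hence there is a set $R\subseteq A_3$ of rows with the same trace on $B_0$ and the same set $\PP(a)$, such that
\[
|R|\ \ge\ \frac{m/k^3}{k^{D+1}|B_0|}\ \ge\ k^D\ \ge\ D\ =\ |M(R)|.
\]
Let $a\in R$ and $P\in\PP(a)$, and write $b:=b(a,P)$. The column $\rep(b)$ is adjacent to all of $R$ or to none of it. Its adjacency to $a$ shows that its trace on $R$ is $Z$, where $Z:=\emptyset$ if $\tau=0$ and $Z:=R$ if $\tau=1$. By~\eqref{eq:private}, the trace of $b$ on $R$ is $Z\sd\{a\}$. By independence, its trace on $M(R)$ is $\{\ell(P)\}$.\hfill$\triangleleft$
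\end{claimproof}

Put $X:=R\cup M(R)$. Claim~\ref{cl:final} gives $D|R|$ distinct traces $T$ on $X$ with $|T\sd Z|=2$. But $D|R|>2c|R|\ge c|X|$, which contradicts $c$-thinness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nc}}
\label{sec:induction}

A graph with $\nc(G)\le c$ is $c$-thin, which gives one implication. For the other, fix $c$ and $t$. We show by induction on $r\ge-1$ that there is a positive integer $\lambda_r$ such that $\nc(G)\le\lambda_r$ for every $t$-stable $c$-thin graph $G=(A,B,E)$ with $\rk(A)+\rk(B)\le r$. By Theorem~\ref{thm:hodges}, the case $r=2^{t+2}$ covers all $t$-stable $c$-thin graphs. For $r=-1$ there is no such graph, and we put $\lambda_{-1}:=1$.

Let $r\ge0$, let $G$ be as above, and suppose that $\mu:=\nc(G)\ge2$. Some nonempty subset $X$ of a side has more than $(\mu-1)|X|\ge\mu|X|/2$ traces. By symmetry we may assume that $X$ is a set of rows. Pass to the subgraph induced by $X$ and one column for each trace. We may thus assume that $G$ has no twin columns, that $|B|>\mu|A|/2$, and that $\nc(G)\le\mu$.

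Let $H:=G\oplus Z(B)$. For every row $a$, the set $N_H(a)$ has smaller rank in $G$ than $B$, by (Z1). If it is nonempty, the induction hypothesis gives $\nc(G[A,N_H(a)])\le\lambda_{r-1}$. Flipping rows does not change the number of traces that a set of columns has on a set of rows. So $H$ is locally $\lambda_{r-1}$-linear and has no twin columns.

By Lemma~\ref{lem:flip}, $H$ is $2t$-stable and $2c$-thin, and $\nc(H)\le\nu:=2\mu$. Since $|B|>\nu|A|/4$, Lemma~\ref{lem:main} shows that $\nu$ is smaller than its threshold $\nu_0$ for the parameters $2c$, $2t$ and $\lambda_{r-1}$. We can take $\lambda_r:=\max\{1,\lceil\nu_0\rceil\}$. \qed

\section{Graphs of small sign-rank}
\label{sec:signrank}

It remains to prove Theorems~\ref{thm:four} and~\ref{thm:five}. The first needs one geometric lemma, and the second is independent of the previous sections.

\subsection{The case of sign-rank 4}

The following is an instance of the Clarkson--Shor bound~\cite{CS}.

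\begin{lemma}
\label{lem:thin}
Every bipartite graph of sign-rank at most $4$ is $96$-thin.
\end{lemma}
\begin{proof}
By symmetry, consider a set $X$ of rows and a set $Z\subseteq X$. We may assume $|X|\ge4$. Negate the vectors $p_a$ with $a\in Z$. Then perturb the vectors, without changing the sign of any $\langle p_a,q_b\rangle$, so that any four of those indexed by $X$ are linearly independent. We have to count the pairs $T\subseteq X$ for which the open cone
\[
K_T:=\{y\in\R^4:\ \langle p_a,y\rangle>0\text{ for }a\in T,\ \langle p_a,y\rangle<0\text{ for }a\in X\setminus T\}
\]
is nonempty.

Call a ray from the origin \emph{low} if it is orthogonal to exactly three of the vectors $p_a$ with $a\in X$, and has positive inner product with at most two. The closure of a nonempty cone $K_T$ is a pointed polyhedral cone, so it has an extreme ray, and this ray is low. A low ray lies in the closures of at most three of these cones. Indeed, $T$ contains the rows on which the ray is positive, and the rest of $T$ is chosen among the three orthogonal ones.

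Put each row of $X$ into a set $Y$ independently with probability $1/2$, and consider the cone $K:=\{y:\langle p_a,y\rangle\le0\text{ for all }a\in Y\}$. Say that a low ray \emph{survives} if $Y$ contains its three orthogonal rows and none of its positive rows. This has probability at least $1/32$.

If $|Y|\le3$, at most $2|Y|$ rays survive. If $|Y|\ge4$, then $K$ is pointed and every surviving ray is an extreme ray of $K$. Unless $K=\{0\}$, a cross-section of $K$ is a polytope of dimension at most $3$ with at most $|Y|$ facets. By Euler's formula it has at most $2|Y|$ vertices. Taking expectations, there are at most $32|X|$ low rays, and so at most $96|X|$ pairs $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
A bounded number of Equality queries implies constant cost, and constant cost implies edge-stability. Suppose that $\C$ is edge-stable. By Lemma~\ref{lem:thin} and Theorem~\ref{thm:nc}, it has linear neighborhood complexity. By Theorem~\ref{thm:labels}, it has parity labellings of bounded size, and so a bounded number of Equality queries suffices.
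\end{proof}

\subsection{The case of sign-rank 5}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
For each $N\ge2$ we construct a $K_{2,2}$-free graph of sign-rank at most $5$ and cost at least $\log(\sqrt N/6)$. Put $s:=4N^3$ and $\Sigma:=\{0,\dots,s-1\}$. A \emph{point} is a pair $z=(x,y)\in\Sigma^N\times\Sigma^N$. A \emph{box of level} $i\in[N]$ is a pair $(u,v)\in\Sigma^i\times\Sigma^{N+1-i}$. It \emph{contains} $z$ if $u$ is a prefix of $x$ and $v$ is a prefix of $y$. There are $K:=Ns^{N+1}$ boxes. They will be the columns of our graph. The rows will be certain points, and adjacency will be containment.

\vspace{1em}
\noindent\textbf{Bounding the sign-rank.}
Put $\beta:=10s$, and let $\val(u):=\sum_j u_j\beta^{-j}$ for a word $u$. If $u\in\Sigma^i$ is a prefix of $x$, then $|\val(x)-\val(u)|\le\beta^{-i}/10$. Otherwise, the first differing letter gives $|\val(x)-\val(u)|\ge9\beta^{-i}/10$. Therefore
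\[
\tfrac12-\beta^{2i}\bigl(\val(x)-\val(u)\bigr)^2-\beta^{2(N+1-i)}\bigl(\val(y)-\val(v)\bigr)^2
\]
is positive if the box $(u,v)$ of level $i$ contains $(x,y)$, and negative otherwise. This expression is the inner product of $(1,\val(x),\val(x)^2,\val(y),\val(y)^2)$ with a vector that depends only on the box.

\vspace{1em}
\noindent\textbf{Choosing the points.}
Let $b_i(z)$ be the box of level $i$ that contains $z$. Obtain $b_i'(z)$ from it by replacing the last letter $x_i$ of its first word by $x_i+1$ modulo $s$. This box does not contain $z$. For a set $Y$ of boxes, put
\[
f_Y(z):=\frac1N\sum_{i=1}^N\Bigl(\mathbf 1_Y(b_i(z))-\mathbf 1_Y(b'_i(z))\Bigr).
\]
Let $z$ be uniformly random. The $i$-th term of the sum lies in $[-1,1]$ and depends only on $x_1,\dots,x_i$ and $y$. Its mean given $x_1,\dots,x_{i-1}$ and $y$ is zero. So the terms are orthogonal, and $\mathbb{E}|f_Y(z)|\le1/\sqrt N$.

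Choose $n:=NK$ points $z_1,\dots,z_n$ uniformly and independently. By Hoeffding's inequality, a fixed set $Y$ violates
\begin{equation}
\label{eq:hoeffding}
\frac1n\sum_{j=1}^n|f_Y(z_j)|\le\frac2{\sqrt N}
\end{equation}
with probability at most $e^{-2n/N}=e^{-2K}$. As $2^Ke^{-2K}<1/2$, with probability more than $1/2$ the inequality holds for all $Y$.

Call $j$ \emph{bad} if for some $j'\ne j$ two different boxes contain both $z_j$ and $z_{j'}$. These boxes have different levels. So for some $i<N$, the two points agree on $x_1,\dots,x_{i+1}$ and on $y_1,\dots,y_{N+1-i}$. Thus $j$ is bad with probability at most $nNs^{-(N+2)}=1/4$. By Markov's inequality, with probability at least $1/2$ at most half of the indices are bad.

Fix an outcome in which both events hold, and let the rows $A$ be the points $z_j$ with $j$ not bad. Then $|A|\ge n/2$, and the graph is $K_{2,2}$-free.

\vspace{1em}
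\noindent\textbf{Bounding the cost.}
Let $\mu$ be the following distribution. Choose $z\in A$ and $i\in[N]$ uniformly, and then take the edge $(z,b_i(z))$ or the non-edge $(z,b_i'(z))$, each with probability $1/2$. In a rectangle $X\times Y$, the measures of the edges and of the non-edges differ by
\[
\frac1{2|A|}\Bigl|\sum_{z\in X}f_Y(z)\Bigr|\le\frac2{\sqrt N},
\]
where we used~\eqref{eq:hoeffding}. By the discrepancy method, the cost is at least $\log(\sqrt N/6)$.
\end{proof}

A $K_{2,2}$-free graph is $3$-stable. So Theorems~\ref{thm:four} and~\ref{thm:five} together solve Problem~\ref{prob:main}.

\section{Conclusions}

Our proofs leave two questions unanswered.
\begin{enumerate}
\item Does every edge-stable class of disk graphs have constant cost? Intersection graphs of disks with arbitrary radii have sign-rank at most $5$, so Theorem~\ref{thm:four} does not cover them. By Theorems~\ref{thm:nc} and~\ref{thm:labels}, it would be enough to show that they are $c$-thin for some $c$.
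\item Flipped subdivisions obstruct linear neighborhood complexity, but they have Equality protocols with a bounded number of queries. Half-graphs have no such protocols. Neither do $K_{2,2}$-free graphs of large minimum degree~\cite{BHT}, or their bipartite complements. Does every hereditary class that avoids these three obstructions have parity labellings of bounded size?
\end{enumerate}

\end{document}
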